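\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[includehead,includefoot,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\TD}{\mathbf{T}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Roots of the affine Cremona group by divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14R10, 14R20,
  13N15.\\
  \indent{\it Key words}: affine Cremona group, root vector, locally
  nilpotent derivation.}

\begin{abstract}
  A theorem of Liendo says that every root vector of the group of
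  volume preserving automorphisms of $\AF^n$, relative to its diagonal
  torus, is a scalar multiple of a monomial times a partial
  derivative. We give a short self-contained proof. It uses a single
  property of a locally nilpotent derivation $\partial$: if $f$
  divides $\partial(f)$, then $\partial(f)=0$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\KK$ of characteristic zero and put
$\KK^{[n]}=\KK[x_1,\ldots,x_n]$. The $\KK$-automorphisms of
$\KK^{[n]}$ form the affine Cremona group $\Aut(\AF^n)$, and those of
Jacobian determinant $1$ form its subgroup $\Aut^*(\AF^n)$. Write
$\gamma=\diag(\gamma_1,\ldots,\gamma_n)$ for the automorphism with
$\gamma(x_j)=\gamma_jx_j$. The diagonal torus of $\Aut^*(\AF^n)$ is
$$\TD=\{\diag(\gamma_1,\ldots,\gamma_n)\mid
\gamma_1\cdots\gamma_n=1\}\,.$$
For $\alpha\in\ZZ^n$ we abbreviate
$\xx^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and
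$\gamma^\alpha=\gamma_1^{\alpha_1}\cdots\gamma_n^{\alpha_n}$.

A $\KK$-derivation $\partial$ of $\KK^{[n]}$ is locally nilpotent, or
an LND, when each polynomial is killed by some power of $\partial$. A
\emph{root vector} of $\Aut^*(\AF^n)$ with respect to $\TD$ is an LND
$\partial\neq0$ that satisfies
$$\gamma\circ\partial\circ\gamma^{-1}=\chi(\gamma)\,\partial
\qquad(\gamma\in\TD)$$
for some character $\chi$ of $\TD$, called its \emph{root}. Popov
\cite{Pop05} asked for a list of all roots and root vectors, and
Liendo \cite[Theorem~1]{Lie11} gave the following answer.

\begin{theorem}\label{theo}
  The root vectors of $\Aut^*(\AF^n)$ with respect to $\TD$ are
  precisely the derivations
  $$\lambda\,\xx^\alpha\frac{\partial}{\partial x_i}\,,\qquad
  \lambda\in\KK^*,\quad 1\leq i\leq n,\quad
  \alpha\in\ZZ_{\geq0}^n,\quad \alpha_i=0\,.$$
  The root of such a derivation is
  $\gamma\mapsto\gamma_i^{-1}\gamma^\alpha$.
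\end{theorem}

Liendo's proof presents $\KK^{[n]}$ by a polyhedral divisor
\cite{AlHa06} and applies the classification of homogeneous LNDs for
torus actions of complexity one \cite{Lie10}. Kotenkova \cite{Kot14}
found a more elementary proof, which is the closest predecessor of
this note. She passes to the $n$-dimensional diagonal torus and
combines three facts: the extreme $\ZZ^n$-homogeneous components of an
LND are again LNDs; the $\ZZ^n$-homogeneous LNDs are classified by
Demazure roots \cite{Dem70,Lie10}; and distinct Demazure roots have
distinct restrictions to $\TD$. Kraft and Stampfli \cite{KrSt13} prove
the second fact for $\AF^n$ from a formula for the iterates of the
derivation, and refer to \cite{Lie11} for the torus $\TD$. The
statement that all root LNDs are elementary also appears in an earlier
paper of Bodnarchuk and Prokof'ev \cite{BoPr09}, which we know only
from its abstract.

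The proof below needs no larger torus, no decomposition of the
derivation and no prior classification. It consists of applying one
standard consequence of the Leibniz rule, Lemma~\ref{div}, first to a
variable $x_i$ not killed by $\partial$, then to the other variables,
and last to $\partial(x_i)$. Related divisibility arguments are used
for homogeneous LNDs of trinomial algebras in \cite{AHHL14,Zai17}.

\section{Proof of the Theorem}

The next lemma is classical, see \cite[Chapter~1]{Fre06}. We include
its proof, so that nothing below depends on a citation.

\begin{lemma}\label{div}
  Let $\partial$ be an LND of $\KK^{[n]}$ and let $f\in\KK^{[n]}$. If
  $f$ divides $\partial(f)$, then $\partial(f)=0$.
\end{lemma}

\begin{proof}
  Suppose that $\partial(f)=fg\neq0$. Take $a,b\geq0$ maximal with
  $\partial^a(f)\neq0$ and $\partial^b(g)\neq0$. Only one term
  survives in the Leibniz expansion of $\partial^{a+b}(fg)$, and we
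  reach the contradiction
  \[
  0=\partial^{a+b+1}(f)=\partial^{a+b}(fg)
  =\binom{a+b}{a}\,\partial^a(f)\,\partial^b(g)\neq0\,.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo}]
  Let $\partial$ be a root vector with root $\chi$. Evaluating
  $\gamma\circ\partial=\chi(\gamma)\,\partial\circ\gamma$ at $x_j$
  gives $\gamma(\partial(x_j))=\chi(\gamma)\gamma_j\,\partial(x_j)$.
  Hence
  \begin{equation}\label{weight}
    \chi(\gamma)=\gamma_j^{-1}\gamma^\beta\quad
    \text{for all $\gamma\in\TD$, whenever $\xx^\beta$ occurs in
      $\partial(x_j)$.}
  \end{equation}

  Choose $i$ with $f:=\partial(x_i)\neq0$. By Lemma~\ref{div}, $x_i$
  does not divide $f$, so some monomial $\xx^\alpha$ with $\alpha_i=0$
  occurs in $f$. By \eqref{weight}, the root is
  $\chi(\gamma)=\gamma_i^{-1}\gamma^\alpha$.

  Let $j\neq i$, and take $\gamma\in\TD$ with $\gamma_j=2$,
  $\gamma_i=\frac12$ and all other entries $1$. For any monomial
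  $\xx^\beta$ occurring in $\partial(x_j)$, equation \eqref{weight}
  reads $2^{\alpha_j+1}=2^{\beta_j-\beta_i-1}$, which forces
  $\beta_j>0$. Thus $x_j$ divides $\partial(x_j)$, and
  $\partial(x_j)=0$ by Lemma~\ref{div}.

  Consequently $\partial=f\frac{\partial}{\partial x_i}$. In
  particular $\partial(f)=f\frac{\partial f}{\partial x_i}$, which
  vanishes by Lemma~\ref{div}, so $f$ does not involve $x_i$. Every
  monomial $\xx^\beta$ occurring in $f$ therefore has
  $\beta_i=0=\alpha_i$, and $\gamma^\beta=\gamma^\alpha$ on $\TD$ by
  \eqref{weight}. The entries $\gamma_j$ with $j\neq i$ can be chosen
  freely in $\KK^*$, so $\beta=\alpha$. Thus $f=\lambda\xx^\alpha$
  with $\lambda\in\KK^*$, as required.

  Conversely, $\partial=\lambda\xx^\alpha\frac{\partial}{\partial x_i}$
  with $\alpha_i=0$ lowers the degree in $x_i$, so it is an LND. The
  derivations $\gamma\circ\partial\circ\gamma^{-1}$ and
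  $\gamma_i^{-1}\gamma^\alpha\,\partial$ agree on every variable, so
  they are equal.
\end{proof}

\begin{remark}
  The proof is valid over any field of characteristic zero. It also
  yields the classification of $\ZZ^n$-homogeneous LNDs of $\KK^{[n]}$
  that is an input in \cite{Kot14}, because every non-zero LND of that
  kind is a root vector with respect to $\TD$.
\end{remark}

We close by recovering the description of the set of roots given in
\cite{Lie11}.

\begin{corollary}
  For $\beta\in\ZZ^n$, the character $\gamma\mapsto\gamma^\beta$ of
  $\TD$ is a root exactly when one entry of $\beta$ is strictly
  smaller than all the others.
\end{corollary}

\begin{proof}
  On $\TD$ we have
  $\gamma^\beta=\prod_{j<n}\gamma_j^{\beta_j-\beta_n}$, with
  $\gamma_1,\ldots,\gamma_{n-1}\in\KK^*$ arbitrary. So two exponent
  vectors define the same character if and only if they differ by a
  multiple of $(1,\ldots,1)$. By Theorem~\ref{theo}, $\beta$ then
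  defines a root if and only if adding such a multiple can make one
  entry equal to $-1$ and all the others non-negative. This is the
  stated condition.
\end{proof}

\end{document}
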